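\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathbf{1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{#1.}}

\begin{document}

\title[The revised Enskog equation for hard rods]
{Global weak solutions of the revised Enskog equation\\
for hard rods with the exact contact correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the revised Enskog equation for a mixture of hard rods on the line, with arbitrary masses and lengths, in external potentials. The collision frequency contains the exact contact value $1/(1-\eta)$ of the pair correlation, where $\eta$ is the local packing fraction. This factor is infinite at close packing, and the natural a priori bounds do not keep $\eta$ away from $1$. We prove that a global weak solution exists for every initial state with finite mass, second moments and free energy. The correlation is not truncated, no smallness is assumed, and the equation contains no defect measure. In general, the density of touching pairs is defined as a trace at zero gap. For identical rods without external force, it is shown to be the ordinary pointwise product. The main step is to exclude concentration of collisions on the jammed set $\{\eta=1\}$, by a virial identity localized in the packing fraction.
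\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Enskog equation is the classical kinetic model of a dense gas. It differs from the Boltzmann equation in two respects. The centres of colliding particles are a positive distance apart, and the collision frequency is multiplied by a correlation factor that accounts for excluded volume. In the revised theory of van Beijeren and Ernst \cite{vBE}, this factor is the contact value of the pair correlation in the inhomogeneous equilibrium state having the current density profile. With this choice the equation has an $H$-theorem, as R\'esibois showed \cite{Res}. The price is a coefficient that depends nonlocally on the solution and is singular at close packing.

We consider the revised equation on the line, where the equilibrium problem was solved exactly by Percus \cite{Per} and, for mixtures, by Vanderlick, Davis and Percus \cite{VDP}. There are $N\ge1$ species. A rod of species $i$ has mass $m_i>0$ and length $2r_i>0$, and it moves in a potential $U_i$ with acceleration $F_i=-U_i'/m_i$. The unknown $f_i(t,x,v)\ge0$ is the density of such rods with centre $x$ and velocity $v$. Writing $\av{\cdot}$ for integration in velocity, the packing fraction is
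\begin{equation}\label{eq:eta}
\eta(t,z)=\sum_i\int_{z-r_i}^{z+r_i}\av{f_i}(t,x)\,dx .
\end{equation}
It is the probability that the point $z$ is covered by a rod. A collision between species $i$ and $j$ changes the velocities $(v,w)$ into
\begin{equation}\label{eq:coll}
v'=v-\frac{2m_j}{m_i+m_j}(v-w),\qquad w'=w+\frac{2m_i}{m_i+m_j}(v-w).
\end{equation}
This map is a measure-preserving involution, and $v'-w'=w-v$. With $r_{ij}=r_i+r_j$, the equation reads
\begin{equation}\label{eq:RET}
\begin{split}
&\partial_tf_i+v\partial_xf_i+F_i\partial_vf_i\\
&\quad=\sum_j\sum_\pm\frac{1}{1-\eta(t,x\pm r_i)}\int_\R\Bigl[\bigl(\pm(w-v)\bigr)_+f_i(x,v')f_j(x\pm r_{ij},w')\\
&\hspace{50mm}-\bigl(\pm(v-w)\bigr)_+f_i(x,v)f_j(x\pm r_{ij},w)\Bigr]\,dw .
\end{split}
\end{equation}

It is convenient to describe a collision by its point of contact $z$. The densities of right ends and left ends at $z$ are
\begin{equation}\label{eq:ends}
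a_i(t,z,v)=f_i(t,z-r_i,v),\qquad b_i(t,z,v)=f_i(t,z+r_i,v),
\end{equation}
and we set $a=\sum_ia_i$, $b=\sum_ib_i$. The energy and the free energy are
\begin{align*}
E(f)&=\sum_i\iint\Bigl(\frac{m_iv^2}{2}+U_i\Bigr)f_i\,dx\,dv,\\
H(f)&=\sum_i\iint f_i\log f_i\,dx\,dv+\frac12\int\av{a+b}\log\frac1{1-\eta}\,dz,
\end{align*}
with the convention $0\cdot\infty=0$. Our aim is to solve \eqref{eq:RET} under the physical bounds alone. We assume that
\begin{equation}\label{ass:U}
\text{$U_i\ge0$ and $U_i'$ is Lipschitz continuous on $\R$},
\end{equation}
that the initial data $f_i^0\ge0$ satisfy
\begin{equation}\label{ass:f}
\sum_i\iint\bigl(1+x^2+v^2+|\log f_i^0|\bigr)f_i^0\,dx\,dv<\infty,
\end{equation}
and that, with $\eta^0$ denoting their packing fraction,
\begin{equation}\label{ass:H}
\text{$\eta^0\le1$ and $H(f^0)<\infty$}.
\end{equation}

The large-data theory of the Enskog equation has been developed for simplified correlation factors; see the monograph \cite{BLPT}. For a constant factor, we mention the work of Cercignani \cite{Cer87} on solutions depending on one space variable, and that of Arkeryd \cite{Ark} and of Arkeryd and Cercignani \cite{AC} in three dimensions. Closest to our problem are the theorems of Polewczak \cite{Pol89,Pol90}, who adapted the DiPerna--Lions method \cite{DL} to density-dependent factors subject to growth restrictions. Those restrictions exclude a factor that becomes infinite at a finite density. A global $L^1$ result for the revised hard-sphere equation was later announced in the conference abstract \cite{Pol22}. We have not seen its hypotheses or a proof, and so cannot compare with it. Singular factors with an $H$-theorem also appear in the recent model of Takata and Takahashi \cite{TT}. We are not aware of a published large-data existence proof for an Enskog equation with the exact correlation, in any dimension.

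We give such a proof in dimension one. Theorem \ref{thm:main} states that, under \eqref{ass:U}, \eqref{ass:f} and \eqref{ass:H}, equation \eqref{eq:RET} has a global weak solution. It respects the constraint $\eta\le1$ and satisfies the energy and free energy inequalities.

To explain the difficulty, put
\begin{equation}\label{eq:X}
X_{ij}=a_i(t,z,v)\,b_j(t,z,w),\qquad X_{ij}'=a_i(t,z,v')\,b_j(t,z,w').
\end{equation}
Testing the right-hand side of \eqref{eq:RET} with $\varphi=(\varphi_i)$ formally gives
\begin{equation}\label{eq:formal}
\sum_{i,j}\int\Gamma_{ij}\varphi\;\frac{(v-w)_+^2X_{ij}}{1-\eta}\,dt\,dz\,dv\,dw,
\end{equation}
where, omitting $t$,
\begin{equation}\label{eq:Gamma}
\Gamma_{ij}\varphi=\frac{\varphi_i(z-r_i,v')-\varphi_i(z-r_i,v)+\varphi_j(z+r_j,w')-\varphi_j(z+r_j,w)}{v-w}.
\end{equation}
The virial theorem bounds the fraction in \eqref{eq:formal} in $L^1$. Along a sequence of approximate solutions, it could therefore concentrate on the \emph{jammed set}
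\[
Z=\{(t,z):\eta(t,z)=1\}.
\]
The limit equation would then contain an unknown constraint pressure. A bound on the free energy does not make $Z$ empty. For example, one species with total mass $1$, supported in an interval shorter than a rod, has $\eta=1$ on an interval, while the second term of $H$ equals $1$.

The main new ingredient is a virial identity whose test function is built from $\eta$ itself. It shows that a concentration on $Z$ would have to be sustained by a concentration one rod length further to the right. This is impossible, because $Z$ is bounded on finite time intervals. The other tools are adapted from earlier work. The virial bound is the kinetic form of an argument of Illner \cite{Ill}. The comparison of incoming and outgoing pairs through the entropy dissipation follows \cite{DL}. The one-dimensional interaction estimates are in the tradition of Bony \cite{Bony} and Cercignani \cite{Cer05}, and the approximate equation is of Povzner type \cite{Pov}.

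A second issue is the meaning of $X_{ij}$, a product of two functions that are merely integrable. We define $(v-w)_+^2X_{ij}$ as the trace at zero gap of the corresponding density of nearby pairs. This trace is determined by $f$ alone. For identical rods without external force, and for some mixtures, Theorem \ref{thm:equal} shows that it is the pointwise product, so that \eqref{eq:formal} is an absolutely convergent Lebesgue integral.

Section \ref{sec:discussion} discusses the models covered and the limits of the result. Section \ref{sec:main} contains the existence theorem, and Section \ref{sec:equal} treats rods of equal mass. The construction of approximate solutions and the trace estimate are given in Appendix \ref{sec:app}.

\section{Models and discussion}\label{sec:discussion}

Nothing in this section is used in the proofs.

\subsection{The contact value}
We recall why $1/(1-\eta)$ is exact \cite{Per,VDP}. Consider the grand canonical state with activities $\zeta_i(x)$ and partition function $\Xi$. Let $\Xi_-(z)$ and $\Xi_+(z)$ be the partition functions of rods lying entirely to the left and to the right of $z$. Then $1-\eta(z)=\Xi_-(z)\Xi_+(z)/\Xi$. Put $A_i=\zeta_i(z-r_i)\Xi_-(z-2r_i)$ and $B_j=\zeta_j(z+r_j)\Xi_+(z+2r_j)$. The densities of ends are $\av{a_i}=A_i\Xi_+(z)/\Xi$ and $\av{b_j}=\Xi_-(z)B_j/\Xi$. The density of pairs touching at $z$ is $A_iB_j/\Xi$, which equals $\av{a_i}\av{b_j}/(1-\eta)$.

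\subsection{Trapped rods and mixtures}
For $N=1$, equation \eqref{eq:RET} is the model studied by Bulchandani \cite{Bul} for hard rods in a trap. There the exact contact value is needed to make the thermal state stationary. Assumption \eqref{ass:U} includes the harmonic trap. When the masses differ, collisions do not simply exchange velocities, and the gas is not integrable even without a trap. The proof of Theorem \ref{thm:main} makes no use of integrability.

\subsection{What remains open}
We do not prove uniqueness, and we do not decide whether data with $\sup\eta^0<1$ can jam. Outside the setting of Section \ref{sec:equal}, we do not know that the contact trace is always the pointwise product. Finally, the argument is one-dimensional, and it does not settle the corresponding problem for hard discs or spheres.

\section{Global existence}\label{sec:main}

We first fix the notion of solution. Write $\R_+=[0,\infty)$. For $h>0$, the density of approaching pairs with gap less than $h$, weighted as in \eqref{eq:formal}, is
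\begin{equation}\label{eq:mh}
\fm_{ij}^h=(v-w)_+^2\,a_i(t,z,v)\,\frac1h\int_z^{z+h}b_j(t,y,w)\,dy .
\end{equation}
If $\fm_{ij}^h$ converges as $h\downarrow0$ against all functions in $C_c(\R_+\times\R^3)$, we call its limit $\fm_{ij}$ the \emph{contact trace}. If $f\in L^2_{\rm loc}$, then $\fm_{ij}=(v-w)_+^2X_{ij}$, by continuity of translations.

For $\varphi\in C^1$, the quotient \eqref{eq:Gamma} extends continuously to $v=w$. If $\varphi$ is bounded and $\partial_v\varphi\to0$ uniformly as $|v|\to\infty$, then
\begin{equation}\label{eq:decay}
\Gamma_{ij}\varphi\to0\quad\text{uniformly as $|v|+|w|\to\infty$}.
\end{equation}
To see this, use the boundedness of $\varphi$ when $|v-w|$ is large, and the mean value theorem otherwise.

\begin{definition}\label{def:sol}
A \emph{weak solution} of \eqref{eq:RET} with data $f^0$ is a nonnegative, weakly continuous map $f:\R_+\to L^1(\R^2)^N$ with the following properties.
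\begin{enumerate}
\item The packing fraction, which is a continuous function, satisfies $\eta\le1$.
\item The contact traces exist, and $\int_{[0,T]\times\R^3}(1-\eta)^{-1}\,d\fm_{ij}<\infty$ for every $T$. In particular, $\fm_{ij}(Z\times\R^2)=0$.
\item For all $\varphi\in C_c^1(\R_+\times\R^2)^N$ and $t\ge0$,
\begin{equation}\label{eq:weak}
\begin{split}
&\sum_i\iint\bigl(f_i(t)\varphi_i(t)-f_i^0\varphi_i(0)\bigr)\\
&\qquad=\sum_i\int_0^t\!\!\iint f_i\,(\partial_t+v\partial_x+F_i\partial_v)\varphi_i
+\sum_{i,j}\int_{[0,t]\times\R^3}\frac{\Gamma_{ij}\varphi}{1-\eta}\,d\fm_{ij}.
\end{split}
\end{equation}
\end{enumerate}
\end{definition}

The plan of the proof is as follows. We take approximate solutions with a bounded correlation factor, and let $\fc_{ij}$ be the limit of their collision measures. Away from $Z$, a trace estimate identifies $\fc_{ij}$ with $\fm_{ij}/(1-\eta)$. It remains to show that $\fc_{ij}$ does not charge $Z$.

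For this purpose we differentiate $\int\theta(\eta)\av{\psi(b-a)}\,dz$ in time, where $\theta$ and $\psi(v)$ are nondecreasing. Transport produces a quadratic form in $b-a$, multiplied by $\theta'(\eta)$. Its $aa$ and $bb$ parts have a favourable sign. Its $ab$ part is integrable with the weight $1/(1-\eta)$, so it is negligible if $\theta$ is a logarithmic cutoff at $\eta=1$. What is left is an inequality between the jammed part of the collision measure and its translates, and this inequality has only the zero solution.

\begin{theorem}\label{thm:main}
Assume \eqref{ass:U}, \eqref{ass:f} and \eqref{ass:H}. Then \eqref{eq:RET} has a weak solution $f$ with data $f^0$. The mass of each species is conserved, the moments $\iint(x^2+v^2)f_i$ are bounded on finite time intervals, and
\[
E(f(t))\le E(f^0),\qquad H(f(t))\le H(f^0)\qquad\text{for all $t\ge0$}.
\]
If all $U_i$ vanish, then $\sup_z\eta(t,z)\le C/\log t$ for $t\ge2$, so the jammed set is compact.
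\end{theorem}

\begin{remark}
The local balance of momentum holds without defect. Insert $\varphi_i=m_iv\,\chi(t,x)\beta(v/R)$ in \eqref{eq:weak}, with $\beta$ a standard cutoff, and let $R\to\infty$. The functions $\Gamma_{ij}\varphi$ stay bounded, so dominated convergence gives
\[
\partial_t\sum_im_i\av{vf_i}+\partial_x\Bigl(\sum_im_i\av{v^2f_i}+p\Bigr)=-\sum_iU_i'\av{f_i}.
\]
The collisional pressure $p$ is the measure defined by
\[
\int\chi\,dp=\sum_{i,j}\frac{2m_im_j}{m_i+m_j}\int\Bigl(\int_{z-r_i}^{z+r_j}\chi(t,x)\,dx\Bigr)\frac{d\fm_{ij}}{1-\eta}.
\]
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\ge1$ set
\begin{equation}\label{eq:trunc}
Y_n(s)=\frac1{\max\{1-s,1/n\}},\quad\Psi_n(s)=\int_0^sY_n,\quad q_n=(v-w)\En_{\{0<v-w<n^3\}}.
\end{equation}
Let $f^n$ be the approximate solutions of Lemma \ref{lem:approx}. Define $\eta^n,a^n,b^n,X_{ij}^n,X_{ij}'^n$ from $f^n$ by \eqref{eq:eta}, \eqref{eq:ends} and \eqref{eq:X}. The approximate collision measures on $\R_+\times\R^3$ are
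\begin{equation}\label{eq:cn}
\fc_{ij}^n=Y_n(\eta^n)\,(v-w)\,q_n\,X_{ij}^n .
\end{equation}
The entropy dissipation is expressed through the jointly convex function
\begin{equation}\label{eq:D}
D(X,X')=X\log(X/X')-X+X'\ \ge\ \bigl(\sqrt X-\sqrt{X'}\bigr)^2 .
\end{equation}
We will use two elementary inequalities:
\begin{equation}\label{eq:elem}
X'\le2X+2D(X,X'),\qquad X\le\Lambda\sqrt{XX'}+\frac{D(X,X')}{\log\Lambda}\quad(\Lambda\ge e).
\end{equation}
The first follows from \eqref{eq:D}. For the second, distinguish the cases $X\le\Lambda^2X'$ and $X>\Lambda^2X'$. Constants below may depend on the data, but not on $n$. Subsequences are not relabelled.

\step{Step 1 (Compactness)}
By \eqref{eq:bounds1} and the Dunford--Pettis theorem, the functions $f_i^n(t)$, $t\le T$, lie in a weakly compact subset of $L^1(\R^2)$. In particular,
\begin{equation}\label{eq:modulus}
\varpi_T(h):=\sup_{n,i,z}\ \sup_{t\le T}\int_z^{z+h}\av{f_i^n}(t,x)\,dx\longrightarrow0\quad\text{as $h\downarrow0$}.
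\end{equation}
By \eqref{eq:Sigma}, the maps $t\mapsto\iint f_i^n(t)\phi$ have uniformly bounded variation on $[0,T]$ for each $\phi\in C_c^1(\R^2)$. Helly's theorem and a diagonal argument give a subsequence with
\begin{equation}\label{eq:weakconv}
f_i^n(t)\rightharpoonup f_i(t)\quad\text{in $L^1(\R^2)$, for every $t\ge0$}.
\end{equation}

Each $\eta^n$ is of class $C^1$, and conservation of mass gives
\begin{equation}\label{eq:deta}
\partial_z\eta^n=\av{b^n-a^n},\qquad\partial_t\eta^n=-\av{v(b^n-a^n)}.
\end{equation}
Thus $\eta^n$ has the modulus of continuity $2N\varpi_T$ in $z$, and $\partial_t\eta^n$ is bounded in $L^\infty(0,T;L^1(\R))$. Averaging over an interval of length $h$ yields
\[
|\eta^n(t,z)-\eta^n(s,z)|\le4N\varpi_T(h)+C_T|t-s|/h .
\]
The moment bound also shows that $\eta^n\to0$ as $|z|\to\infty$, uniformly in $n$ and $t\le T$. Hence $\eta^n\to\eta$ uniformly on $[0,T]\times\R$, where $\eta$ is the packing fraction of $f$, and $Z\cap\{t\le T\}$ is compact. Since $\Psi_n(s)\ge n(s-1)_+$ for $s\ge0$,
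\[
\frac n2(\eta^n-1)_+^2\le\int_0^{\eta^n}\Psi_n\le\int_\R\Psi_n(\eta^n)\,|\partial_z\eta^n|\,dz\le C_T ,
\]
by \eqref{eq:bounds1}. Therefore $\eta\le1$.

\step{Step 2 (The collision measure away from $Z$)}
Put $\fm_{ij}^n=(v-w)_+^2X_{ij}^n$. On any compact set, $\fm_{ij}^n\le\fc_{ij}^n$ for large $n$. By \eqref{eq:bounds2}, we may assume that $\fm_{ij}^n\to\fm_{ij}$ and $\fc_{ij}^n\to\fc_{ij}$ against functions in $C_c(\R_+\times\R^3)$. The limits are finite on $[0,T]\times\R^3$, and $\fm_{ij}\le\fc_{ij}$. The uniform convergence of $\eta^n$ gives
\begin{equation}\label{eq:off}
\fc_{ij}=\frac{\fm_{ij}}{1-\eta}\quad\text{on $\{\eta<1\}\times\R^2$}.
\end{equation}

We claim that $\fm_{ij}$ is the contact trace of $f$. Let $\fm_{ij}^{n,h}$ be the function \eqref{eq:mh} formed with $f^n$. By \eqref{eq:weakconv}, $f_i^n(t)\otimes f_j^n(t)\rightharpoonup f_i(t)\otimes f_j(t)$ in $L^1(\R^4)$ for each $t$. Hence $\int\phi\,\fm_{ij}^{n,h}\to\int\phi\,\fm_{ij}^h$ for fixed $h$ and $\phi\in C_c^1(\R_+\times\R^3)$. Lemma \ref{lem:trace} now gives
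\[
\Bigl|\int\phi\,d\fm_{ij}-\int\phi\,\fm_{ij}^h\Bigr|\le C_{\phi,T}\,\varpi_T(h)
\]
if $\phi$ vanishes for $t\ge T$. As the measures are nonnegative, the claim follows. For $\phi\ge0$ and a relatively open interval $J\subset\R_+$ contained in $[0,T]$, the same lemma gives
\[
\int_{J\times\R^3}\phi\,d\fm_{ij}\le C_{\phi,T}\bigl(\varpi_T(h)+|J|/h\bigr).
\]
Consequently,
\begin{equation}\label{eq:noatom}
\fm_{ij}(\{t\}\times\R^3)=0\quad\text{for every $t\ge0$}.
\end{equation}

\step{Step 3 (A virial identity localized in $\eta$)}
Let $\psi=\arctan$. For functions of the velocity, define the symmetric bilinear form
\[
K(u_1,u_2)=\iint(v-w)\bigl(\psi(v)-\psi(w)\bigr)u_1(v)u_2(w)\,dv\,dw .
\]
Its kernel lies between $0$ and $\min\{(v-w)^2,\pi|v-w|\}$. Applying \eqref{eq:coll} in the region $v<w$, we get
\[
K(a_i^n,b_j^n)\le\iint_{v>w}\min\{(v-w)^2,\pi(v-w)\}\,\bigl(X_{ij}^n+X_{ij}'^n\bigr)\,dv\,dw .
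\]
For $v-w<n^3$ we use the first inequality in \eqref{eq:elem} and then \eqref{eq:bounds2}. For $v-w\ge n^3$ we use \eqref{eq:tail}. The result is
\begin{equation}\label{eq:Kab}
\int_0^T\!\!\int_\R Y_n(\eta^n)\,K(a^n,b^n)\,dz\,dt\le C_T .
\end{equation}

Fix $0\le\chi\in C_c^1([0,T)\times\R)$ and a nondecreasing $C^1$ function $\theta:\R\to[0,1]$. Put $\Theta^n=\chi\,\theta(\eta^n)$, and use in \eqref{eq:approxweak}, with $t=T$, the test function
\[
\varphi_i(t,x,v)=\psi(v)\bigl(\Theta^n(t,x-r_i)-\Theta^n(t,x+r_i)\bigr).
\]
The error $e_n$ tends to zero, because the functions $\Theta^n$ are equicontinuous.

With $u=b^n-a^n$, we have $\sum_i\iint f_i^n\varphi_i=\int\Theta^n\av{\psi u}\,dz$. By \eqref{eq:deta},
\[
(\partial_t+v\partial_z)\eta^n=\int(v-w)u(w)\,dw .
\]
Symmetrizing in $v$ and $w$, we find
\[
\av{\psi u\,(\partial_t+v\partial_z)\eta^n}=\tfrac12K(u,u)=\tfrac12K(a^n,a^n)+\tfrac12K(b^n,b^n)-K(a^n,b^n).
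\]
For the collision term, introduce
\[
L_{ij}^-=\frac{\psi(v)-\psi(v')}{v-w},\qquad L_{ij}^+=\frac{\psi(w')-\psi(w)}{v-w}.
\]
These functions are continuous and strictly positive on $\R^2$. They vanish at infinity, by the argument for \eqref{eq:decay}. From \eqref{eq:Gamma} we get $\Gamma_{ij}\varphi=\mathcal L_{ij}\Theta^n$, where
\[
\mathcal L_{ij}\Theta=L_{ij}^-\bigl(\Theta(t,z)-\Theta(t,z-2r_i)\bigr)+L_{ij}^+\bigl(\Theta(t,z)-\Theta(t,z+2r_j)\bigr).
\]
We have obtained the identity
\begin{equation}\label{eq:key}
\begin{split}
&\frac12\iint\chi\,\theta'(\eta^n)\bigl[K(a^n,a^n)+K(b^n,b^n)\bigr]\,dz\,dt+\sum_{i,j}\int\mathcal L_{ij}\Theta^n\,d\fc_{ij}^n\\
&\qquad=\iint\chi\,\theta'(\eta^n)K(a^n,b^n)\,dz\,dt+R_n .
\end{split}
\end{equation}
Here $R_n$ collects $e_n$, the initial term, the force term, and the terms with derivatives of $\chi$. The $F_i$ are bounded on the support of $\varphi$. The Cauchy--Schwarz inequality and the moment bound therefore give
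\begin{equation}\label{eq:Rn}
|R_n|\le C_\chi\sup_{t\le T}\Bigl(\int\theta(\eta^n)\av{a^n+b^n}\,dz\Bigr)^{1/2}+|e_n|,
\end{equation}
where $C_\chi$ does not depend on $\theta$.

\step{Step 4 (Rods with a jammed end)}
Let $0<\delta\le1$. Choose $\theta$ so that $0\le\theta'\le1/(4\delta)$, with equality on the right on $[1-\delta,1+\delta]$, and $\theta'=0$ outside $[1-2\delta,1+2\delta]$. For large $n$ we have $\theta'\le Y_n$, and $\eta^n\le1+\delta$ for $t\le T$. By \eqref{eq:bounds2}, \eqref{eq:Kab} and \eqref{eq:Rn}, all terms of \eqref{eq:key} other than the first have upper limits, in absolute value, bounded independently of $\delta$. Hence
\begin{equation}\label{eq:self}
\limsup_{n\to\infty}\iint_{\{\eta^n\ge1-\delta\}}\chi\,\bigl[K(a^n,a^n)+K(b^n,b^n)\bigr]\,dz\,dt\le C_\chi\,\delta .
\end{equation}
For $\delta=1$ this is a bound on the whole support of $\chi$.

We deduce that a rod with one end in $Z$ has no collisions at its other end, unless that end is also in $Z$. Precisely, let
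\[
S_{ij}=\bigl\{(t,z)\notin Z:\ (t,z-2r_i)\in Z\ \text{ or }\ (t,z+2r_j)\in Z\bigr\}.
\]
We claim that
\begin{equation}\label{eq:neigh}
\fc_{ij}(S_{ij}\times\R^2)=0 .
\end{equation}

Let $W\subset\R_+\times\R$ be relatively open, with compact closure in $\{\eta<1\}$, and let $B=(-R,R)^2$. The set $S_{ij}\cap W$ is contained in the union of the relatively open sets
\begin{align*}
W_\delta^-&=\{(t,z)\in W:\eta(t,z-2r_i)>1-\delta/2\},\\
W_\delta^+&=\{(t,z)\in W:\eta(t,z+2r_j)>1-\delta/2\}.
\end{align*}
The maps $(v,w)\mapsto(v,v')$ and $(v,w)\mapsto(w,w')$ are linear isomorphisms that send $B$ into $(-5R,5R)^2$. Both $|v-v'|$ and $|w-w'|$ are fixed positive multiples of $|v-w|$, and $\psi'$ is bounded below on $(-5R,5R)$. Therefore
\begin{align*}
&\iint_B(v-w)^2\sqrt{X_{ij}^nX_{ij}'^n}\\
&\qquad\le\Bigl(\iint_B(v-w)^2a_i^n(v)a_i^n(v')\Bigr)^{1/2}\Bigl(\iint_B(v-w)^2b_j^n(w)b_j^n(w')\Bigr)^{1/2}\\
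&\qquad\le C_R\,K(a_i^n,a_i^n)^{1/2}K(b_j^n,b_j^n)^{1/2}.
\end{align*}
A rod with right end $z$ has left end $z-2r_i$, that is, $a_i^n(z)=b_i^n(z-2r_i)$. Hence $K(a_i^n,a_i^n)(z)\le K(b^n,b^n)(z-2r_i)$. By \eqref{eq:self}, the integral of this function over $W_\delta^-$ has upper limit at most $C_W\delta$. The integral of $K(b_j^n,b_j^n)$ over $W$ stays bounded, by \eqref{eq:self} with $\delta=1$. On $W_\delta^+$ the two factors exchange roles, since $b_j^n(z)=a_j^n(z+2r_j)$.

The functions $Y_n(\eta^n)$ are uniformly bounded on $W$. The second inequality in \eqref{eq:elem}, the Cauchy--Schwarz inequality in $(t,z)$, and \eqref{eq:bounds2} thus give
\[
\fc_{ij}\bigl((S_{ij}\cap W)\times B\bigr)\le\liminf_{n\to\infty}\fc_{ij}^n\bigl((W_\delta^-\cup W_\delta^+)\times B\bigr)\le C_{W,R}\Bigl(\Lambda\sqrt\delta+\frac1{\log\Lambda}\Bigr).
\]
Let $\delta\to0$ and then $\Lambda\to\infty$. As $W$ and $R$ are arbitrary, \eqref{eq:neigh} follows.

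\step{Step 5 (No collisions on $Z$)}
For $k\ge1$, choose a nondecreasing $C^1$ function $\theta_k$ such that
\[
\theta_k=0\ \text{ on }(-\infty,1-e^{-k}],\qquad\theta_k=1\ \text{ on }[1-e^{-3k},\infty),
\]
and $\theta_k'(s)\le1/(k(1-s))$ in between. This is possible because the integral of $1/(1-s)$ over the intermediate interval is $2k$. For $n\ge e^{3k}$, we have $\theta_k'\le Y_n/k$ and $\theta_k\le\Psi_n/k$ on $[0,\infty)$.

Take $\theta=\theta_k$ in \eqref{eq:key} and drop the first term, which is nonnegative. Estimate the right-hand side by \eqref{eq:Kab}, \eqref{eq:Rn} and \eqref{eq:bounds1}. The functions $\Theta^n$ converge uniformly and $L_{ij}^\pm$ vanish at infinity, so we may let $n\to\infty$:
\[
\sum_{i,j}\int\mathcal L_{ij}\bigl(\chi\,\theta_k(\eta)\bigr)\,d\fc_{ij}\le C_\chi\bigl(k^{-1}+k^{-1/2}\bigr).
\]
Since $\theta_k(\eta)\to\En_Z$ pointwise, dominated convergence gives
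\begin{equation}\label{eq:loc}
\sum_{i,j}\int\mathcal L_{ij}(\chi\En_Z)\,d\fc_{ij}\le0 .
\end{equation}

Define measures on $\R_+\times\R$ by
\[
\mu_{ij}^\pm(A)=\int_{(A\cap Z)\times\R^2}L_{ij}^\pm\,d\fc_{ij},\qquad\mu=\sum_{i,j}(\mu_{ij}^-+\mu_{ij}^+).
\]
Let $\nu$ be the sum obtained after translating each $\mu_{ij}^-$ by $-2r_i$ and each $\mu_{ij}^+$ by $2r_j$, in the variable $z$. By \eqref{eq:neigh}, the terms of \eqref{eq:loc} containing $\En_Z(t,z-2r_i)$ or $\En_Z(t,z+2r_j)$ receive no contribution from points $(t,z)\notin Z$. Thus \eqref{eq:loc} implies $\int\chi\,d\mu\le\int\chi\,d\nu$ for all $\chi\ge0$, that is, $\mu\le\nu$. On any strip $[0,T]\times\R$, the two measures have the same finite total mass. Therefore $\mu=\nu$.

Restrict all measures to such a strip, and suppose that $\mu\ne0$. Since $Z\cap\{t\le T\}$ is compact, there is a smallest $z^*\in\R$ with $\mu(\{z>z^*\})=0$. Put $r=\min_ir_i$. Then some $\fc_{ij}$ charges $(Z\cap\{z>z^*-r\})\times\R^2$. As $L_{ij}^+>0$, the measure $\mu_{ij}^+$ charges $\{z>z^*-r\}$. Its translate by $2r_j$ charges $\{z>z^*\}$, which contradicts $\nu=\mu$. Hence $\mu=0$, and so
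\[
\fm_{ij}(Z\times\R^2)\le\fc_{ij}(Z\times\R^2)=0\quad\text{for all $i,j$}.
\]

\step{Step 6 (Passage to the limit)}
By \eqref{eq:off} and Step 5, $\fc_{ij}=\fm_{ij}/(1-\eta)$ everywhere. This proves property (2) of Definition \ref{def:sol}. By \eqref{eq:noatom}, $\fc_{ij}$ charges no time slice. Together with \eqref{eq:decay} and \eqref{eq:weakconv}, this allows us to pass to the limit in \eqref{eq:approxweak} for every $t$, and \eqref{eq:weak} follows. The right-hand side of \eqref{eq:weak} is continuous in $t$. Since $f([0,T])$ lies in a weakly compact set, $f$ is weakly continuous.

Conservation of mass follows from \eqref{eq:weakconv}. The moment bounds and the energy inequality follow by lower semicontinuity. The functional $\iint f\log f$ is weakly lower semicontinuous on sets with bounded mass and second moments. For $n\ge k$ we have $\Psi_n\ge\Psi_k$ on $[0,\infty)$, so
\[
\liminf_{n\to\infty}\int\av{a^n+b^n}\Psi_n(\eta^n)\,dz\ge\int\av{a+b}\Psi_k(\eta)\,dz .
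\]
Letting $k\to\infty$ and using \eqref{eq:EH}, we obtain $H(f(t))\le H(f^0)$.

Finally, suppose that all $U_i$ vanish. By Lemma \ref{lem:approx}, $\iint((x-tv)^2+v^2)f_i(t)$ is bounded uniformly in $t$. Let $J$ be an interval of length $2\max_ir_i$, let $t\ge2$, and put
\[
G=e^{-(x-tv)^2}\bigl(e^{-v^2}+t\,\En_J(x)\bigr).
\]
Then $\iint G=\pi+\sqrt\pi\,|J|$ and $\log G\ge\En_J\log t-(x-tv)^2-v^2$. Integrating the inequality $f_i\log G\le f_i\log f_i+G$ and summing over $i$, we get
\[
\log t\,\sum_i\int_J\av{f_i}(t,x)\,dx\le H(f^0)+C .
\]
This is the stated bound on $\eta$.
\end{proof}

\section{Rods of equal mass}\label{sec:equal}

When the masses are equal, a collision exchanges the two velocities. Each velocity is then carried freely, apart from jumps of length $r_{ij}$. If these lengths are commensurable, the jumps disappear after periodization in $x$. The solution is thereby dominated by a free flow, and this identifies its contact trace.

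\begin{theorem}\label{thm:equal}
Suppose that all $m_i$ are equal, all $U_i$ vanish, and all $r_i$ are integer multiples of some $\ell>0$. Let $f$ be any weak solution of \eqref{eq:RET}. Then
\[
\fm_{ij}=(v-w)_+^2\,f_i(t,z-r_i,v)\,f_j(t,z+r_j,w)\,dt\,dz\,dv\,dw .
\]
Moreover, the velocity distribution $\sum_i\int f_i\,dx$ is independent of time. In particular, the energy is conserved.
\end{theorem}

\begin{remark}
For a single species without external force, the hypotheses always hold. In this case, Theorems \ref{thm:main} and \ref{thm:equal} give a global weak solution with the collision term \eqref{eq:formal} taken literally.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Let $\phi(x,v)$ be of class $C^1$, $\ell$-periodic in $x$, and compactly supported in $v$. Put $\varphi_i=\phi(x-tv,v)$ for every $i$. Since $v'=w$, $w'=v$ and $r_{ij}\in\ell\Z$, we have $\Gamma_{ij}\varphi=0$. Multiply $\varphi$ by a cutoff $\beta(x/R)$, insert it in \eqref{eq:weak}, and let $R\to\infty$. On $[0,t]$, the corresponding quotients \eqref{eq:Gamma} are uniformly bounded and tend to zero pointwise. We conclude that
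\[
\sum_i\sum_{k\in\Z}f_i(t,x+k\ell,v)=P(x-tv,v),\qquad P(x,v):=\sum_i\sum_{k\in\Z}f_i^0(x+k\ell,v).
\]
Integration over one period gives the second assertion. We also obtain the bound $f_i(t,x,v)\le P(x-tv,v)$, where $P\in L^1_{\rm loc}(\R^2)$.

For $v\ne w$, the map $(t,z)\mapsto(z-tv,z-tw)$ has Jacobian $|v-w|$. Hence, for each compact $A\subset\R_+\times\R^3$, there is a compact $A'\subset\R^2$ such that
\[
\int_A(v-w)^2P_1(z-r_i-tv,v)\,P_2(z+r_j+s-tw,w)\le C_A\|P_1\|_{L^1(A')}\|P_2\|_{L^1(A')}
\]
for all $P_1,P_2\ge0$ and $s\in[0,1]$. Consider the function
\[
(v-w)_+^2\,a_i(t,z,v)\,b_j(t,z+s,w).
\]
By the last estimate, replacing $f$ by $\min\{f,\Lambda\}$ changes it by at most
\[
2C_A\|P\|_{L^1(A')}\|(P-\Lambda)_+\|_{L^1(A')}
\]
in $L^1(A)$. This bound is independent of $s$ and tends to zero as $\Lambda\to\infty$. For bounded $f$, the function depends continuously on $s\in[0,1]$ in $L^1(A)$. The same is therefore true for $f$ itself. Averaging over $0<s<h$ and letting $h\downarrow0$ proves the first assertion.
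\end{proof}

\appendix

\section{Approximate solutions and contact traces}\label{sec:app}

This appendix proves the two lemmas used in Section \ref{sec:main}. Fix an even function $\omega\in C_c^\infty(-1,1)$ with $0\le\omega\le1$ and $\int\omega=1$, and put $\omega_n(x)=n\omega(nx)$. Convolutions act in the space variable. We keep the notation \eqref{eq:trunc}, \eqref{eq:cn} and \eqref{eq:D}, and write $H_n$ for the functional $H$ with $\log\frac1{1-\eta}$ replaced by $\Psi_n(\eta)$.

The approximation smears each end of a rod by $\omega_n$. This makes the collision operator bounded while keeping the structure of the $H$-theorem.

\begin{lemma}\label{lem:approx}
Assume \eqref{ass:U}, \eqref{ass:f} and \eqref{ass:H}. For all large $n$ there are nonnegative functions $g_i^n\in C(\R_+;L^1(\R^2))$ such that $f_i^n=\omega_n*g_i^n$ has the following properties, for each $T>0$, with constants independent of $n$.

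{\rm(i)} We have $f^n(0)\to f^0$ in $L^1$, and the mass of each $f_i^n$ is constant in time. Uniformly for $t\le T$,
\begin{equation}\label{eq:EH}
E(f^n(t))\le E(f^0)+o(1),\qquad H_n(f^n(t))\le H(f^0)+o(1).
\end{equation}
If all $U_i$ vanish, then $\iint(x-tv)^2f_i^n(t)\le C$ for all $t\ge0$.

{\rm(ii)} For $t\le T$,
\begin{gather}
\iint\bigl(1+x^2+v^2+|\log f_i^n|\bigr)f_i^n+\int\av{a^n+b^n}\Psi_n(\eta^n)\le C_T,\label{eq:bounds1}\\
\fc_{ij}^n([0,T]\times\R^3)+\int_0^T\!\!\int_{\R^3}Y_n(\eta^n)\,q_n\,D(X_{ij}^n,X_{ij}'^n)\le C_T,\label{eq:bounds2}\\
\int_0^T\!\!\int_{\R^3}Y_n(\eta^n)\,|v-w|\,\En_{\{|v-w|\ge n^3\}}X_{ij}^n\le C_T/n .\label{eq:tail}
\end{gather}

{\rm(iii)} There are functions $\Sigma_i^n$, which are convolutions of integrable functions with $\omega_n$, such that
\begin{equation}\label{eq:Sigma}
\partial_tf_i^n+v\partial_xf_i^n+\partial_v\Sigma_i^n=0,\qquad\|\Sigma_i^n\|_{L^1((0,T)\times\R^2)}\le C_T .
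\end{equation}

{\rm(iv)} Let $\varphi\in C^1$ be bounded, with bounded gradient and compact support in $(t,x)$. Then, for $t\le T$,
\begin{equation}\label{eq:approxweak}
\begin{split}
\sum_i\Bigl[\iint f_i^n\varphi_i\Bigr]_0^t={}&\sum_i\int_0^t\!\!\iint f_i^n(\partial_t+v\partial_x+F_i\partial_v)\varphi_i\\
&+\sum_{i,j}\int_{[0,t]\times\R^3}\Gamma_{ij}\varphi\,d\fc_{ij}^n+e_n,
\end{split}
\end{equation}
where
\[
|e_n|\le C_T\Bigl(\frac1n\|\partial_v\varphi\|_\infty+\sup_{|x-y|\le2/n}\|\partial_v\varphi(\cdot,x,\cdot)-\partial_v\varphi(\cdot,y,\cdot)\|_\infty\Bigr).
\]
\end{lemma}

\begin{proof}
Let $n\ge2/\min_ir_i$. We omit the superscript $n$ from the unknowns.

\step{Step 1 (Construction)}
Given $g\in L^1(\R^2)^N$, let $\eta$ be the packing fraction of $\omega_n*g$, and set
\[
W_{ij}(x,y)=\int Y_n(\eta(z))\,\omega_n(x+r_i-z)\,\omega_n(y-r_j-z)\,dz\le n^2 .
\]
Write $G_{ij}=g_i(x,v)g_j(y,w)$ and $G_{ij}'=g_i(x,v')g_j(y,w')$. Define $Q_i(g)$ by
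\begin{equation}\label{eq:Qn}
\sum_i\iint Q_i\varphi_i=\sum_{i,j}\int_{\R^4}W_{ij}q_nG_{ij}\bigl[\varphi_i(x,v')-\varphi_i(x,v)+\varphi_j(y,w')-\varphi_j(y,w)\bigr].
\end{equation}
The map \eqref{eq:coll} preserves measure, $q_n$ is bounded, $Y_n$ is Lipschitz, and $\|\eta\|_\infty\le\|g\|_1$. Hence $Q$ is Lipschitz on bounded subsets of $L^1(\R^2)^N$. Also $\av{Q_i}=0$. For $g\ge0$, the gain term is nonnegative and the loss term is at most $C_n\|g\|_1g_i$. Picard iteration along the measure-preserving flows of $(v,F_i(x))$ therefore gives a global nonnegative solution of
\[
\partial_tg_i+v\partial_xg_i+F_i\partial_vg_i=Q_i(g),\qquad g_i(0)=\lambda_nf_i^0+n^{-1}e^{-x^2-v^2},
\]
with constant masses. The numbers $\lambda_n\in(0,1)$, $\lambda_n\to1$, are chosen in Step 3.

\step{Step 2 (Moments and virial)}
A collision changes each velocity by at most $2n^3$. Gronwall's lemma with truncated weights shows that the second moments remain finite. Collisions conserve kinetic energy, so $E(g)$ is constant and
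\[
\frac d{dt}\sum_im_i\iint(x^2+v^2)g_i=2\sum_im_i\iint v\,(x+F_i)\,g_i .
\]
The second moments are thus bounded on $[0,T]$, uniformly in $n$. The first part of \eqref{eq:EH} follows, since $|\omega_n*U_i-U_i|\le Cn^{-2}$. Next,
\[
\frac d{dt}\sum_im_i\iint xv\,g_i=\sum_im_i\iint(v^2+xF_i)g_i+V,
\]
where
\[
V=\sum_{i,j}\frac{2m_im_j}{m_i+m_j}\int(y-x)(v-w)W_{ij}q_nG_{ij}.
\]
On the support of $W_{ij}$ we have $y-x\ge r_{ij}-2/n\ge\min_ir_i$. Moreover,
\begin{equation}\label{eq:GX}
\iint\omega_n(x+r_i-z)\,\omega_n(y-r_j-z)\,G_{ij}\,dx\,dy=X_{ij},
\end{equation}
and likewise with primes. Integration in time gives the bound on $\fc_{ij}^n$ in \eqref{eq:bounds2}. If all $U_i$ vanish, the derivative of $\sum_im_i\iint(x-tv)^2g_i$ is $-2tV\le0$, which proves the last claim of (i).

By \eqref{eq:GX}, $\int(v-w)^2X_{ij}\,dz\,dv\,dw\le C_Tn$. Since $Y_n\le n$, and $|v-w|\le n^{-3}(v-w)^2$ on the relevant set, \eqref{eq:tail} follows.

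\step{Step 3 (Free energy)}
We first check, for fixed $n$, that the entropy stays finite. The loss rate is bounded, so $\log g_i\ge-C(1+x^2+v^2)$ on $[0,T]$, with $C=C_{n,T}$. For $A>0$, let $l_A(s)=\min\{\log_+s,A\}$ and $B_A(s)=\int_0^sl_A$. Then $s\,l_A(s)\le B_A(s)+s$. We claim that
\begin{align*}
&G_{ij}\bigl[l_A(g_i(x,v'))+l_A(g_j(y,w'))\bigr]\\
&\qquad\le2G_{ij}\bigl[l_A(g_i(x,v))+l_A(g_j(y,w))\bigr]+G_{ij}'+C(1+x^2+y^2+v^2+w^2)G_{ij}.
\end{align*}
This is clear if one factor of $G_{ij}$ exceeds $e^A$. Otherwise, it follows from the lower bound on $\log g$ and the inequality $G\log G'\le G\log G+G'$. By \eqref{eq:Qn} and Gronwall's lemma, $\sum_i\iint B_A(g_i)$ is bounded on $[0,T]$, uniformly in $A$. Thus $g_i\log g_i$ is bounded in $L^1$ on $[0,T]$. Letting $A\to\infty$ in the last display shows that \eqref{eq:Qn} converges absolutely for $\varphi_i=\log g_i$.

Truncating the logarithm and using dominated convergence, we now obtain
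\begin{align*}
\frac d{dt}\sum_i\iint g_i\log g_i&=-\sum_{i,j}\int W_{ij}q_n\bigl[D(G_{ij},G_{ij}')+G_{ij}-G_{ij}'\bigr]\\
&\le-\sum_{i,j}\int Y_n(\eta)q_n\bigl[D(X_{ij},X_{ij}')+X_{ij}-X_{ij}'\bigr].
\end{align*}
The inequality follows from Jensen's inequality and \eqref{eq:GX}.

For the second part of the free energy, note that $\int\av{b-a}\Psi_n(\eta)\,dz=0$, by \eqref{eq:deta}. Using $\partial_t\av a+\partial_z\av{va}=0$ and \eqref{eq:deta}, we find
\begin{align*}
\frac d{dt}\,\frac12\int\av{a+b}\Psi_n(\eta)&=\int Y_n(\eta)\bigl(\av a\,\partial_t\eta+\av{va}\,\partial_z\eta\bigr)\\
&=\int Y_n(\eta)\bigl(\av{va}\av b-\av a\av{vb}\bigr)\\
&=\sum_{i,j}\int Y_n(\eta)(v-w)_+\bigl(X_{ij}-X_{ij}'\bigr).
\end{align*}
Let $\widetilde H_n(t)=\sum_i\iint g_i\log g_i+\frac12\int\av{a+b}\Psi_n(\eta)$. Adding the two computations and using \eqref{eq:tail}, we get
\begin{equation}\label{eq:Hthm}
\widetilde H_n(t)+\sum_{i,j}\int_0^t\!\!\int Y_n(\eta)\,q_n\,D(X_{ij},X_{ij}')\le\widetilde H_n(0)+C_T/n .
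\end{equation}

If $\lambda_n$ is replaced by a fixed $\lambda<1$, the initial packing fraction converges uniformly to $\lambda\eta^0\le\lambda$. Then $\widetilde H_n(0)\to H(\lambda f^0)$. By monotone convergence, $H(\lambda f^0)\to H(f^0)$ as $\lambda\uparrow1$. We can thus choose $\lambda_n\to1$ so slowly that $\widetilde H_n(0)\to H(f^0)$.

Jensen's inequality gives $H_n(f^n(t))\le\widetilde H_n(t)$, and the second part of \eqref{eq:EH} follows. The mass and second moments control the negative parts of $g_i\log g_i$ and $f_i^n\log f_i^n$. Hence \eqref{eq:Hthm} also gives the remaining bounds in \eqref{eq:bounds1} and \eqref{eq:bounds2}.

\step{Step 4 (The equation for $f^n$)}
Put $\Sigma_i^n=\omega_n*\bigl(F_ig_i-\int_{-\infty}^vQ_i\bigr)$. For a bounded function $\sigma(t,x,v)$, use \eqref{eq:Qn} with $\varphi_i=\int_0^v\sigma$ and all other components zero. Since $\av{Q_i}=0$, and each velocity changes by at most $2|v-w|$, we get
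\[
\Bigl|\int_0^T\!\!\iint\sigma\int_{-\infty}^vQ_i\Bigr|\le4\|\sigma\|_\infty\sum_{j,k}\fc_{jk}^n([0,T]\times\R^3).
\]
This proves (iii).

For (iv), test the equation for $g$ with $\omega_n*\varphi$. The force term differs from the one in \eqref{eq:approxweak} by at most $C_T\|\partial_v\varphi\|_\infty/n$, because $F_i$ is Lipschitz. In the collision term, $\varphi_i$ and $\varphi_j$ are evaluated within distance $2/n$ of $z-r_i$ and $z+r_j$. Replace these positions by $z-r_i$ and $z+r_j$, and use \eqref{eq:GX} and \eqref{eq:bounds2}. This gives the stated bound on $e_n$.
\end{proof}

The last lemma says that the density of approaching pairs is continuous in the gap, uniformly in $n$. It is a localized interaction estimate of the type used in \cite{Bony,Cer05}. Recall the modulus $\varpi_T$ from \eqref{eq:modulus}.

\begin{lemma}\label{lem:trace}
Let $\fm_{ij}^n=(v-w)_+^2X_{ij}^n$, and let $\fm_{ij}^{n,h}$ be the function \eqref{eq:mh} formed with $f^n$. For $\phi\in C_c^1(\R_+\times\R^3)$, $0\le t_1<t_2\le T$ and $h>0$,
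\[
\Bigl|\int_{t_1}^{t_2}\!\!\int_{\R^3}\phi\,\bigl(\fm_{ij}^{n,h}-\fm_{ij}^n\bigr)\Bigr|\le C_{\phi,T}\,\varpi_T(h).
\]
\end{lemma}

\begin{proof}
Fix $0<s\le h$, and put
\[
B(t,z,w)=\int_z^{z+s}b_j^n(t,y,w)\,dy,\qquad S(t,z,w)=\int_z^{z+s}\Sigma_j^n(t,y+r_j,w)\,dy .
\]
By \eqref{eq:Sigma}, $\partial_tB+w\partial_zB+\partial_wS=0$. All functions involved are mollified in space, and $a_i^n$ and $B$ depend on different velocity variables. The product rule therefore holds in the sense of distributions, and it gives
\begin{align*}
&(v-w)\,a_i^n(z,v)\bigl(b_j^n(z+s,w)-b_j^n(z,w)\bigr)\\
&\qquad=(\partial_t+v\partial_z)(a_i^nB)+\partial_v\bigl(\Sigma_i^n(z-r_i,v)\,B\bigr)+\partial_w(a_i^nS).
\end{align*}
By Fubini's theorem, \eqref{eq:modulus} and \eqref{eq:Sigma},
\[
\sup_{t\le T}\int_{\R^3}a_i^nB+\int_0^T\!\!\int_{\R^3}\bigl(|\Sigma_i^n(z-r_i,v)|\,B+a_i^n|S|\bigr)\le C_T\,\varpi_T(h).
\]
Test the identity on $[t_1,t_2]\times\R^3$ with $(v-w)_+\phi$. This function is Lipschitz with compact support, so it is admissible after smooth approximation. The right-hand side contributes at most $C_{\phi,T}\varpi_T(h)$. Averaging over $s\in(0,h)$ completes the proof.
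\end{proof}

\begin{thebibliography}{99}

\bibitem{Ark} L.~Arkeryd, On the Enskog equation with large initial data, \emph{SIAM J. Math. Anal.} 21 (1990), 631--646.

\bibitem{AC} L.~Arkeryd and C.~Cercignani, Global existence in $L^1$ for the Enskog equation and convergence of the solutions to solutions of the Boltzmann equation, \emph{J. Stat. Phys.} 59 (1990), 845--867.

\bibitem{vBE} H.~van Beijeren and M.~H. Ernst, The modified Enskog equation, \emph{Physica} 68 (1973), 437--456; The modified Enskog equation for mixtures, \emph{Physica} 70 (1973), 225--242.

\bibitem{BLPT} N.~Bellomo, M.~Lachowicz, J.~Polewczak and G.~Toscani, \emph{Mathematical Topics in Nonlinear Kinetic Theory II: The Enskog Equation}, World Scientific, 1991.

\bibitem{Bony} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace, \emph{Journ\'ees \'Equations aux D\'eriv\'ees Partielles}, 1987.

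\bibitem{Bul} V.~B. Bulchandani, Revised Enskog equation for hard rods, arXiv:2309.15846.

\bibitem{Cer87} C.~Cercignani, Existence of global solutions for the space inhomogeneous Enskog equation, \emph{Transport Theory Statist. Phys.} 16 (1987), 213--221.

\bibitem{Cer05} C.~Cercignani, Global weak solutions of the Boltzmann equation, \emph{J. Stat. Phys.} 118 (2005), 333--342.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions, On the Cauchy problem for Boltzmann equations: global existence and weak stability, \emph{Ann. of Math.} 130 (1989), 321--366.

\bibitem{Ill} R.~Illner, On the number of collisions in a hard sphere particle system in all space, \emph{Transport Theory Statist. Phys.} 18 (1989), 71--86.

\bibitem{Per} J.~K. Percus, Equilibrium state of a classical fluid of hard rods in an external field, \emph{J. Stat. Phys.} 15 (1976), 505--511.

\bibitem{Pol89} J.~Polewczak, Global existence in $L^1$ for the modified nonlinear Enskog equation in $\R^3$, \emph{J. Stat. Phys.} 56 (1989), 159--173.

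\bibitem{Pol90} J.~Polewczak, Global existence in $L^1$ for the generalized Enskog equation, \emph{J. Stat. Phys.} 59 (1990), 461--500.

\bibitem{Pol22} J.~Polewczak, Global in time existence of solutions with $L^1$-initial data for the revised Enskog equation, abstract, XVIII International Conference on Hyperbolic Problems, M\'alaga, 2022.

\bibitem{Pov} A.~Ya. Povzner, On the Boltzmann equation in the kinetic theory of gases, \emph{Mat. Sb.} 58 (1962), 65--86.

\bibitem{Res} P.~R\'esibois, $H$-theorem for the (modified) nonlinear Enskog equation, \emph{J. Stat. Phys.} 19 (1978), 593--609.

\bibitem{TT} S.~Takata and A.~Takahashi, Enskog and Enskog--Vlasov equations with a slightly modified correlation factor and their H theorem, arXiv:2502.04744.

\bibitem{VDP} T.~K. Vanderlick, H.~T. Davis and J.~K. Percus, The statistical mechanics of inhomogeneous hard rod mixtures, \emph{J. Chem. Phys.} 91 (1989), 7136--7145.

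\end{thebibliography}

\end{document}
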